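\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\cX}{\mathscr X}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\finedim}{\par\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Mixing bases and Gaussianity of invariant random fields: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Baldi and Trapani proved that every self-conjugated orthonormal basis of an irreducible $SO(3)$-module of dimension greater than $3$ is mixing. They deduced that an invariant random field with independent coefficients in such a basis is Gaussian. We derive their theorem from one differentiation of a polynomial in two variables. We also give short proofs of their theorem on $\bS^3$ and of the Gaussian characterization, both for all compact connected Lie groups. The latter proof needs no mixing assumption.
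\end{abstract}

\section{Introduction}
Rotation invariance severely restricts the Fourier coefficients of a real random field on the sphere $\bS^2$. Baldi and Marinucci \cite{BM} discovered that, in the development
$$
T=\sum_{\ell\ge1}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}
$$
in spherical harmonics, the coefficients with $m\ge0$ can be independent only if they are Gaussian. Baldi, Marinucci and Varadarajan \cite{BMV} extended this to homogeneous spaces of compact groups by means of the Skitovich--Darmois theorem. Their argument requires the Fourier basis to satisfy a non-degeneracy condition, now called \emph{mixing} (Definition \ref{def-mix}). For the spherical harmonics of degree $\ell>1$ this condition is checked in \cite{MP}.

The main theorem of Baldi and Trapani \cite[Theorem 6.2]{BT} is that, for $SO(3)$, \emph{every} self-conjugated orthonormal basis of a module of dimension $>3$ is mixing. (We follow the numbering of the arXiv version of \cite{BT}.) Their proof, the only one we know of, begins by restating mixing as the non-orthogonality of certain submodules of the exterior square. It then carries the scalar product and the conjugation over to a space of binary forms, shows that the Jacobian of two forms is equivariant and determines when it vanishes. It concludes with Schur's lemma and the Clebsch--Gordan decomposition.

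Our aim is to give a simpler proof. We keep the first step, which is a short computation, and replace all the others by the identity
\begin{equation}\label{key}
(\partial_x+\partial_y)^{j+k-1}\bigl(p(x)q(y)-q(x)p(y)\bigr)=(j+k-1)!\,(j-k)\,(x-y)\ ,
\end{equation}
valid for monic polynomials $p,q$ of degrees $j>k$. It shows that all the submodules in question contain the vector $x-y$, so that no two of them are orthogonal. The only input from representation theory is the existence of the raising operator.

We also reprove the other results of \cite{BT} on mixing and on the implication from independence to Gaussianity. The theorem on $\bS^3$, obtained there by computing matrix coefficients, follows for all compact connected Lie groups from a standard property of highest weight vectors. Gaussianity follows directly, without mixing, from the symmetry of a third derivative. This last statement can also be deduced from a general theorem of Courtade \cite[Theorem 1]{C} on measures that factorize along a family of subspaces, so what we offer here is a short proof rather than a new fact. For real i.i.d.\ coordinates see also \cite[\S4]{BMT}.
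\bigskip

\noindent The paper is organized as follows. Notation is fixed in \S\ref{s-fourier}, and \S\ref{s-gauss} proves the Gaussian characterization. The proof of the main theorem occupies \S\ref{s-mix} and \S\ref{s-s2} and is independent of \S\ref{s-gauss}. In \S\ref{s-s3} we treat $\bS^3$, where we also find a basis that is not mixing, and \S\ref{s-open} lists what remains open.

\section{Random fields and Fourier developments}\label{s-fourier}
Let $G$ be a compact connected group and $\cX$ a homogeneous space of $G$, with invariant probability $dx$. The group acts unitarily on the complex space $L^2(\cX)$ by $(gv)(x)=v(g^{-1}x)$, and this action commutes with complex conjugation. The letter $V$ always denotes an irreducible $G$-module of $L^2(\cX)$. It is finite dimensional and consists of continuous functions.

The module $V$ is \emph{self-conjugated} if $\overline V=V$. An orthonormal basis $(v_k)_{-\ell\le k\le\ell}$ of such a module is \emph{self-conjugated} if $v_{-k}=\overline{v_k}$ for all $k$, the index $0$ being omitted when $\dim V$ is even. Thus $\dim V>3$ if and only if $\ell\ge2$.

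Random fields $T$ on $\cX$ are assumed jointly measurable, with paths a.s.\ in $L^2(\cX)$. No moments are assumed. The field is \emph{invariant} if, for every $g\in G$, $T$ and $T^g=T(g\,\cdot)$ have the same finite dimensional distributions. Given an orthonormal basis $(v_k)_k$ of $V$, the projection of $T$ on $V$ is
$$
T_V=\sum_k a_kv_k,\qquad a_k=\int_{\cX}T(x)\overline{v_k(x)}\,dx\ .
$$
The following fact is known (see \cite[\S2]{BT}).

\begin{lemma}\label{inv}
If $T$ is invariant, the $V$-valued r.v.'s $T_V$ and $gT_V$ have the same law for every $g\in G$.
\end{lemma}
\proof Fix $g$. By the strong law of large numbers and Fubini's theorem there is a deterministic sequence $(x_i)_i$ in $\cX$ such that $\frac1n\sum_{i\le n}T(x_i)\overline{v_k(x_i)}\to a_k$ a.s.\ for all $k$, and such that the same holds for $T^g$ and its coefficients. For each $n$ the vectors of averages of the two fields have the same law, hence so do their limits. Finally $(T^g)_V=g^{-1}T_V$.
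\finedim

\section{Independent coefficients and Gaussianity}\label{s-gauss}
A random vector in a complex space is called Gaussian if it is Gaussian, possibly degenerate, in the underlying real space.

\begin{theorem}\label{gauss}
Let the connected group $G$ act continuously and irreducibly, by linear isometries, on a finite dimensional real or complex Hilbert space $W$. Let $P$ be the orthogonal projection on a subspace $F$ different from $\{0\}$ and $W$. If a $W$-valued r.v.\ $X$ has a $G$-invariant law and $PX$, $X-PX$ are independent, then $X$ is Gaussian.
\end{theorem}
\proof Add to $X$ an independent standard Gaussian vector $\xi$. The sum has the smooth, positive, $G$-invariant density
$$
f(x)=c\,\E\bigl[\e^{-|x-X|^2/2}\bigr]\ .
$$
By independence $u=\log f$ has the form $u_1(Px)+u_2(x-Px)$, so that its real Hessian satisfies $u''(x)(Pa,b)=u''(x)(a,Pb)$. As $u$ is $G$-invariant, the same holds with $P_g=gPg^{-1}$ in place of $P$.

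Differentiate once more. In the symmetric trilinear form $S=u'''(x)$, each $P_g$ can then be moved from any argument to any other. Hence
$$
S(P_gP_ha,b,c)=S(P_ha,P_gb,c)=S(a,P_gb,P_hc)=S(P_ga,b,P_hc)=S(P_hP_ga,b,c)\ .
$$
So $u'''(x)$ vanishes, for every $x$, when its first argument lies in the sum $U$ of the ranges of the commutators $P_gP_h-P_hP_g$, $g,h\in G$. This is a $G$-invariant subspace, complex if $W$ is.

Suppose $U=\{0\}$. Then $PP_g$ is the projection on $F\cap gF$, and the integer $\dim(F\cap gF)=\tr(PP_g)$ depends continuously on $g$. By connectedness it always equals $\dim F$, so that $F$ is invariant, contrary to irreducibility.

Therefore $U=W$ and $u'''\equiv0$. Thus $u$ is a quadratic polynomial and $X+\xi$ is Gaussian. Dividing its characteristic function by that of $\xi$, we see that $X$ is Gaussian too.
\finedim

The devices in this proof are borrowed. Gaussian smoothing is used for a similar purpose by Valdimarsson \cite{V}, whose work inspired \cite{C}. Reading independence from the Hessian of a log-density is common in independent component analysis \cite{L}. The chain of equalities for $S$ is the proof that Harrison's center of a cubic form is commutative \cite{H}.

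\begin{cor}\label{cor-gauss}
Let $T$ be invariant and $\dim V>1$. Then $T_V$ is Gaussian in each of the following cases.

a) $T$ is real, $V$ and its basis $(v_k)_k$ are self-conjugated, and the coefficients $a_k$, $k\ge0$, are independent.

b) $(v_k)_k$ is any orthonormal basis of $V$ and all the coefficients $a_k$ are independent.
\end{cor}
\proof By Lemma \ref{inv} the law of $X=T_V$ is invariant. For b), apply Theorem \ref{gauss} with $W=V$ and $F$ the complex line through one basis vector.

For a), let $W$ be the space of real functions in $V$. It contains $T_V$, and it is irreducible because its complexification $V$ is. Take $F=\{zv_\ell+\overline z\,v_{-\ell};\ z\in\C\}$. We have $F\ne W$, since otherwise $G$ would act on $V$ through the abelian group $SO(2)$. As $a_{-k}=\overline{a_k}$, the vector $PX$ is a function of $a_\ell$ and $X-PX$ is a function of the $a_k$ with $0\le k<\ell$. So Theorem \ref{gauss} applies again.
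\finedim

This contains Theorems 4.1, 4.4 and 6.4 of \cite{BT}. In particular the three dimensional module of $L^2(\bS^2)$ needs no separate treatment. As in \cite{BT}, the real and imaginary parts of a coefficient are not assumed to be independent.

\section{The mixing condition}\label{s-mix}
From now on $G$ is a compact connected Lie group, with complexified Lie algebra $\mathfrak g_\C$, and $(v_k)_{-\ell\le k\le\ell}$ is a self-conjugated orthonormal basis of a self-conjugated module $V$.

\begin{definition}[{\cite[Assumption 4.3]{BT}}]\label{def-mix}
The basis is \emph{mixing} if one can find $g\in G$ and two distinct indices $r\ge0$ for each of which
\begin{equation}\label{mix}
|\langle gv_m,v_r\rangle|\ne|\langle gv_{-m},v_r\rangle|\qquad\mbox{for all }m=1,\dots,\ell\ .
\end{equation}
\end{definition}
Since $v_0$ is real, $r=0$ never satisfies (\ref{mix}). Mixing therefore requires $\dim V>3$.

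Give $V\otimes V$ the product scalar product and the diagonal action of $G$. For $m>0$ let
$$
B_m=v_m\otimes v_{-m}-v_{-m}\otimes v_m\ne0\ ,
$$
and let $M_m$ be the complex linear span of the orbit of $B_m$. Like every $G$-invariant complex subspace of $V\otimes V$, it is stable under $\mathfrak g_\C$. The next criterion is taken from \cite[\S5]{BT}; we include its proof.

\begin{lemma}\label{crit}
Let $I\subset\{1,\dots,\ell\}$. If $M_r$ is not orthogonal to $M_m$ for any $r\in I$ and $m>0$, then some $g\in G$ satisfies (\ref{mix}) for all $r\in I$.
\end{lemma}
\proof Expanding, and using $\langle\overline v,\overline w\rangle=\overline{\langle v,w\rangle}$, we get
$$
\langle gB_m,B_r\rangle=2\,|\langle gv_m,v_r\rangle|^2-2\,|\langle gv_{-m},v_r\rangle|^2\ .
$$
If this function of $g$ vanished identically, then $\langle gB_m,hB_r\rangle=0$ for all $g,h$, that is, $M_m\perp M_r$. So we have finitely many nonzero real analytic functions on the connected manifold $G$, and their product is nonzero at some point.
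\finedim

\section{The sphere $\bS^2$ and the group $SO(3)$}\label{s-s2}
Let $G=SO(3)$ or $SU(2)$ and $\dim V=n+1$. The raising operator $N\in\mathfrak g_\C=\mathfrak{sl}_2(\C)$ acts on $V$ as a single Jordan block: there is a basis $e_0,\dots,e_n$ of $V$ with
\begin{equation}\label{ladder}
Ne_0=0,\qquad Ne_j=e_{j-1}\quad(1\le j\le n)\ ,
\end{equation}
see \cite[\S11.1]{FH}. On $\bS^2$ the $e_j$ are multiples of the spherical harmonics. We can now prove the main theorem; the cases $\cX=SO(3)$ and $\cX=\bS^2$ are those of \cite{BT}.

\begin{theorem}\label{main}
Let $G=SO(3)$ or $SU(2)$ and let $V\subset L^2(\cX)$ be a self-conjugated irreducible $G$-module with $\dim V>3$. Then every self-conjugated orthonormal basis of $V$ is mixing. In fact a single $g\in G$ satisfies (\ref{mix}) for all $r=1,\dots,\ell$.
\end{theorem}
\proof Identify $e_j$ with $x^j/j!$, $x$ being an indeterminate. Then $V$ is the space of polynomials of degree $\le n$, and $V\otimes V$ is a space of polynomials in $x,y$ on which $N$ acts as $\partial_x+\partial_y$. We use this only as an identification of vector spaces.

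Fix $m>0$. The plane spanned by $v_m$ and $v_{-m}$ has a basis of monic polynomials $p,q$ of degrees $j>k$. Put $s=j+k-1$. Up to a nonzero factor, the determinant of the change of basis, $B_m$ equals
$$
B(x,y)=p(x)q(y)-q(x)p(y)=x^jy^k-x^ky^j+R(x,y)\ ,
$$
where $R$ is antisymmetric and of total degree $\le s$. The polynomial $N^sR$ is constant and antisymmetric, hence zero. By Taylor's formula $N^s(x^jy^k)/s!$ is the coefficient of $t^s$ in $(x+t)^j(y+t)^k$, namely $jx+ky$. Exchanging $x$ and $y$ and subtracting gives (\ref{key}):
$$
N^sB=s!\,(j-k)\,(x-y)\ .
$$
Thus all the spaces $M_m$ contain the nonzero vector $x-y$, and no two of them are orthogonal. Apply Lemma \ref{crit} with $I=\{1,\dots,\ell\}$, recalling that $\ell\ge2$.
\finedim

\begin{remark}\rm
The vector $x-y$ is a highest weight vector of the component of $\bigwedge^2V$ that \cite{BT} detects with the Jacobian. Because this vector is produced inside each $M_m$, there is no need to know the multiplicity of that component. Taking the leading term of an orbit of a unipotent group is a familiar way of finding a vector fixed by that group.
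\end{remark}

\section{The sphere $\bS^3$ and bases associated to a torus}\label{s-s3}
A basis of $V$ is \emph{associated} to a maximal torus $\bT$ of $G$ if it consists of weight vectors, that is, of common eigenvectors of $\bT$. We use the following standard facts (see \cite{BD}, \cite{FH}).

$\bullet$ For each choice of positive roots, $V$ has a highest weight, of multiplicity one. A vector $w\ne0$ of that weight generates $V$ under the algebra $\mathfrak n^-$ spanned by the negative root spaces.

$\bullet$ The weights obtained in this way are called \emph{extreme}. Their convex hull contains all the weights of $V$.

$\bullet$ A compact connected non-abelian Lie group of rank one is $SU(2)$ or $SO(3)$.

\begin{theorem}\label{torus}
Let $G$ be a compact connected Lie group and $V\subset L^2(\cX)$ a self-conjugated irreducible $G$-module with $\dim V>3$. Then every self-conjugated orthonormal basis of $V$ associated to a maximal torus is mixing.
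\end{theorem}
\proof Let $w$ be a basis vector whose weight $\lambda$ is highest for some choice of positive roots. As $\dim V>1$, we have $\lambda\neq0$. Conjugation changes the sign of weights, so $w=v_{\pm r}$ with $r>0$, and $\overline w$ has the lowest weight $-\lambda$. In particular $\mathfrak n^-\overline w=0$.

Let $M$ be the span of the orbit of $w\otimes\overline w$. For $Y\in\mathfrak n^-$ and $v\in V$ we have $Y(v\otimes\overline w)=Yv\otimes\overline w$, so $M$ contains $V\otimes\overline w$. It then contains $V\otimes g\overline w$ for every $g$, whence $M=V\otimes V$. Antisymmetrizing, we find that $M_r$ is the space of all antisymmetric tensors. It contains every $M_m$ and so is orthogonal to none of them.

If there is an extreme weight different from $\pm\lambda$, it gives a second index $r$ with this property, and Lemma \ref{crit} concludes the proof. If not, all weights lie on the segment $[-\lambda,\lambda]$. The image of $G$ in the unitary group of $V$ then has rank one, and it is non-abelian by irreducibility. So it is $SU(2)$ or $SO(3)$, some $N\in\mathfrak g_\C$ satisfies (\ref{ladder}), and the proof of Theorem \ref{main} applies.
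\finedim

The equality $M=V\otimes V$ is classical: it says that an operator on $V$ is determined by its expectations in coherent states (see \cite{S}).

For $G=SO(4)$ the nontrivial irreducible modules of $L^2(\bS^3)$ are self-conjugated and have dimensions $(n+1)^2$, $n\ge1$. Hence Theorem \ref{torus} contains \cite[Theorem 7.1]{BT}. Unlike on $\bS^2$, the restriction on the basis cannot be removed.

\begin{example}\label{ex}\rm
View $\bS^3$ as the group of unit quaternions, on which $SO(4)$ acts by $q\mapsto aqb^{-1}$, and let $\rho:\bS^3\to SO(3)$ be the double cover. The entries of $\rho$ span an irreducible module $V\subset L^2(\bS^3)$. The map sending $z\otimes z'$ to the function $q\mapsto\sqrt3\,z^t\rho(q)z'$ identifies $\C^3\otimes\C^3$ with $V$. It preserves scalar products and conjugation, and the action becomes $\rho(a)\otimes\rho(b)$.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the canonical basis of $\C^3$, and put $\alpha=(\varepsilon_1+i\varepsilon_2)/\sqrt2$, $\beta=(\varepsilon_2+i\varepsilon_3)/\sqrt2$. The vectors
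$$
v_0=\varepsilon_2\otimes\varepsilon_2,\quad v_1=\varepsilon_1\otimes\alpha,\quad v_2=\alpha\otimes\varepsilon_3,\quad v_3=\varepsilon_3\otimes\beta,\quad v_4=\beta\otimes\varepsilon_1
$$
and their conjugates form a self-conjugated orthonormal basis. Their supports are four dominoes around the center of a $3\times3$ board, a pattern borrowed from \cite{B+}.

Let $m,r>0$ have opposite parity. Then $\langle gv_m,v_r\rangle$ is a product of two scalar products, each pairing a real vector with a non-real one. Replacing $v_m$ by $v_{-m}$ conjugates one factor and leaves the other unchanged. So (\ref{mix}) fails for every $r$ and every $g$, and the basis is not mixing. Corollary \ref{cor-gauss} applies to it all the same.
\end{example}

\section{Some open questions}\label{s-open}
Of the three questions in \cite[\S8]{BT}, the first asks whether Gaussianity can be proved without mixing, and Corollary \ref{cor-gauss} shows that it can. The second asks whether mixing always holds in dimension $>3$, and Example \ref{ex} shows that it does not. The third concerns $SO(d)$ and $\bS^{d-1}$ for $d\ge5$, and Theorem \ref{torus} settles it for bases associated to a torus. Two points are not decided here.

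\smallskip
1) Example \ref{ex} exploits the fact that $SO(4)$ is not simple. If the Lie algebra of $G$ is simple, is every self-conjugated orthonormal basis mixing when $\dim V>3$?

\smallskip
2) Theorem \ref{gauss} assumes independence of the projections on two complementary subspaces. For which connected irreducible groups, other than the full rotation group, does independence of just two coordinates suffice? This is a form of the last part of the third question of \cite{BT}.

\end{document}
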